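\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\X}{\mathfrak X}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Transverse toric geometry from a single leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{transversally holomorphic foliation, marked fan, transversal equivalence, basic cohomology}
\subjclass[2020]{Primary 14M25, 57R30; Secondary 32M25, 53C12}

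\begin{abstract}
We determine which transversally holomorphic foliations on compact manifolds are described by marked fans. The necessary and sufficient condition is the existence of one leaf with relatively compact linear holonomy and with isotropy algebra of maximal rank. No invariant metric, torus action or complex structure on the manifold is assumed. When the group of the marked fan is dense, we also classify these foliations up to smooth and up to topological transversal equivalence. In complex codimension at least two, the latter classification fails for every group that is not dense.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Complete nonsingular toric varieties are classified by fans, and they can be recognized at a single point. Indeed, Ishida and Karshon \cite{IK} proved that a compact connected complex $n$-manifold with an effective holomorphic $(S^1)^n$-action is a toric variety as soon as the action has a fixed point. Nonrational fans correspond to foliations instead of varieties. In this paper we find out which foliations these are, and how much of the fan is remembered by their transverse topology.

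An effective action of a compact torus $G$ on a connected manifold $M$ is called \emph{maximal} if $\dim G+\dim G_x=\dim M$ for some $x$. A compact complex manifold with a maximal action by biholomorphisms carries a \emph{canonical foliation}, studied for LVMB manifolds in \cite{BZ}. Ishida \cite{Ishida} attached to it a \emph{marked fan}, that is, a complete simplicial fan whose rays are given generators in a finitely generated group $\Gamma$. He showed that marked fans classify these manifolds up to \emph{principal equivalence}, the relation generated by equivariant holomorphic principal torus bundles. Principal equivalence implies transversal equivalence of the foliations in the sense of Molino. In the transverse K\"ahler case, he also proved a Danilov--Jurkiewicz type formula for the basic cohomology and showed that the basic Hodge numbers vanish off the diagonal. The K\"ahler hypothesis was later removed by Ishida, Krutowski and Panov \cite{IKP} and by Krutowski and Panov \cite{KP}.

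All these theorems require a complex structure and a maximal torus action on the total space, and neither of these is a transverse notion. We replace both by a condition at one leaf.

\begin{defn}
Let $F$ be a transversally holomorphic foliation of complex codimension $n$ on a compact connected manifold $M$, with normal bundle $\nu$. The leaf $L$ through $x$ is \emph{maximal} if the following hold.
\begin{enumerate}
\item[(M1)] The linear parts at $x$ of the global transverse holomorphic vector fields vanishing on $L$ contain a Cartan subalgebra of $\mathfrak{gl}(\nu_x)$, that is, all endomorphisms that are diagonal in some fixed basis.
\item[(M2)] The linear holonomy group of $L$ is relatively compact in $GL(\nu_x)$.
\end{enumerate}
\end{defn}

\begin{exam}[Foliations by points]
Let $F$ be the foliation of a compact connected complex $n$-manifold by points. A fixed point of an effective holomorphic $(S^1)^n$-action is a maximal leaf.
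\end{exam}

\begin{exam}[Killing foliations]\label{exam:Killing}
Suppose that $F$ is also a Killing foliation, for instance a Riemannian foliation on a simply connected manifold. Its structural algebra $\mathfrak a$ is an abelian algebra of transverse Killing fields whose orbits are the leaf closures. Their local flows are limits of holonomy transformations, see \cite[Chapter 5 and Appendix D]{Molino}, so they are holomorphic. On a closed leaf these fields vanish, and their linear parts embed $\mathfrak a$ in $\mathfrak u(n)$. If $\dim\mathfrak a=n$, the image is the Lie algebra of a maximal torus, and so every closed leaf is maximal.
\end{exam}

\begin{exam}[Foliations without maximal leaves]\label{exam:sharp}
The suspension of $z\mapsto 2z$ on $\C P^1$ has leaves satisfying (M1), but it has no nonzero basic $2$-form. The foliation by points of $(\C P^1)^{n-1}\times C$, where $C$ is a curve of genus $2$, satisfies (M2) and has isotropy algebras of rank $n-1$, but $H^1_B\neq0$. Finally, McMullen \cite{McMullen} found automorphisms of K3 surfaces with positive entropy and a Siegel disk. Their suspensions have a compact leaf that satisfies (M2), and also satisfies (M1) with fields defined only near the leaf, but they are not Riemannian.
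\end{exam}

We prove two main results. The first (Theorems \ref{theo:recognition} and \ref{theo:classification}) says that \emph{$F$ is holomorphically transversally equivalent to a canonical foliation if and only if it has a maximal leaf}, and it extends the classification by marked fans to all such foliations. Consequently one maximal leaf forces $F$ to be Riemannian, and the cohomological theorems of \cite{Ishida,IKP,KP} hold for $F$ (Corollary \ref{coro:DJ}). Example \ref{exam:sharp} shows that these conclusions fail if (M2) is dropped, if the rank in (M1) is lowered, or if the fields are only local.

The second result measures the gap between principal and transversal equivalence. Suppose that the simplicial complex of a marked fan is a join $K_+*K_-$. Changing the signs of the generators that belong to $K_-$ gives another marked fan, which we call a \emph{reversal}. Theorem \ref{theo:topological} says that \emph{if $\Gamma$ is dense, then two of our foliations are transversally equivalent, smoothly or just topologically, if and only if their marked fans are isomorphic up to a reversal}. No equivariance is assumed. For a canonical foliation, density means that the group generating the leaves is dense in $G$, which is the generic situation when the leaves have positive dimension. If moreover the complex is not a nontrivial join, then principal, smooth and topological equivalence coincide. The condition on $\Gamma$ is optimal: for $n\geq2$ the theorem fails for every $\Gamma$ that is not dense (Theorem \ref{theo:sharp}). We do not classify the smooth types for such $\Gamma$; that problem contains the diffeomorphism classification of toric manifolds.

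We borrow from \cite{IK} the idea of sweeping out linear charts by a flow and reading off the fan from limits of orbits. There, a compact group acts on the whole manifold and controls all fixed points. Here nothing is known at first away from the given leaf, and the main new step is to carry maximality from one leaf to the next (Proposition \ref{prop:wall}).

Section \ref{sec:prelim} fixes the terminology and states the results that we quote. Section \ref{sec:local} describes the foliation around a maximal leaf. The first main result is proved in Section \ref{sec:fund} and the second in Section \ref{sec:top}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Transversally holomorphic foliations}
Throughout, $M$ is a compact connected smooth manifold without boundary, and $F$ is a transversally holomorphic foliation on $M$ of complex codimension $n\geq1$. Thus $F$ is given by local submersions to $\C^n$ with holomorphic transition maps. A \emph{transversal} is a $2n$-manifold with an immersion into $M$ transverse to $F$. It is a complex manifold, on which leafwise paths define the \emph{holonomy pseudogroup}. It is \emph{complete} if it meets every leaf.

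A \emph{transverse holomorphic vector field} is a section of $\nu=TM/TF$ that comes locally from a holomorphic vector field on $\C^n$. Equivalently, it is a holonomy invariant holomorphic vector field on a complete transversal. These fields form a complex Lie algebra $\X(F)$. By the identity theorem, each of them is determined by its germ at one point. The unit ball of $\X(F)$ for a supremum norm is compact by Montel's theorem, so $\dim\X(F)<\infty$. All flows are taken in real time.

Following \cite{Molino}, we call $(M_1,F_1)$ and $(M_2,F_2)$ \emph{transversally equivalent} if there are a foliated manifold $(M_0,F_0)$, not necessarily compact, and surjective submersions $f_i\colon M_0\to M_i$ with connected fibers such that the leaves of $F_0$ are the preimages of the leaves of $F_i$, for $i=1,2$. We add the word \emph{holomorphically} if $f_1$ and $f_2$ induce the same transverse complex structure on $F_0$.

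An \emph{equivalence} between pseudogroups $\PP_1$ on $T_1$ and $\PP_2$ on $T_2$ is a pseudogroup on $T_1\sqcup T_2$ that restricts to $\PP_i$ on $T_i$ and all of whose orbits meet both $T_1$ and $T_2$. It is called topological, smooth or holomorphic according to the regularity of its elements. Any two complete transversals of $F$ have holomorphically equivalent holonomy pseudogroups. The next lemma is known (compare \cite{GZ}); we recall the argument.

\begin{lemm}\label{lemm:Morita}
Two transversally holomorphic foliations are transversally equivalent if and only if their holonomy pseudogroups are smoothly equivalent. The same holds for the holomorphic versions of the two notions.
\end{lemm}
\begin{proof}
Given $f_1$ and $f_2$, a complete transversal of $F_0$ is also one of $F_i$. A leafwise path in $M_i$ can be lifted piecewise, and the pieces can be joined inside the connected fibers. So the three holonomy pseudogroups on this transversal coincide.

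Conversely, let an equivalence be given. Let $M_0$ be the set of triples $(x_1,g,x_2)$, where $x_i\in M_i$ and $g$ is a germ of the equivalence from the local leaf space at $x_1$ to that at $x_2$. For local submersions $s_i$ defining $F_i$ and an element $h$ of the equivalence, use the manifold $\{(x_1,x_2)\mid h(s_1(x_1))=s_2(x_2)\}$ as a chart. Countably many charts cover $M_0$. Two germs with the same source differ by a holonomy transformation, which is holomorphic, so the identity theorem shows that $M_0$ is Hausdorff. The two projections are surjective submersions that pull back $F_1$ and $F_2$ to the same foliation. Their fibers are holonomy coverings of leaves, hence connected. Both constructions respect transverse complex structures.
\end{proof}

\subsection{Marked fans and canonical foliations}\label{subsec:fans}
In this paper a \emph{marked fan} is a quadruple $\Sigma=(V,\Gamma,\Delta,\lambda)$. Here $V$ is a real vector space of dimension $n$, $\Gamma$ is a finitely generated subgroup spanning $V$, $\Delta$ is a complete simplicial fan in $V$, and $\lambda$ is a choice of generators $\lambda_1,\dots,\lambda_m\in\Gamma$ of the rays, called the \emph{marks}. An isomorphism is a linear isomorphism matching the groups, the cones and the marks. We write $K$ for the simplicial complex of those $I\subset\{1,\dots,m\}$ for which the $\lambda_i$, $i\in I$, span a cone of $\Delta$.

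By \cite{Ishida2}, a compact connected complex manifold with a maximal action of $G$ by biholomorphisms is a quotient $X(\Delta_0)/\exp(\h)$. Here $X(\Delta_0)$ is the toric variety of a nonsingular fan $\Delta_0$ in the Lie algebra $\g$ of $G$, and $\h\subset\g\otimes\C$ is a complex subspace. The real part map is injective on $\h$. If $\h'\subset\g$ is its image, the projection $q\colon\g\to\g/\h'$ maps $\Delta_0$ bijectively to a complete fan. The leaves of the canonical foliation are the orbits of $\exp(\h')$. The associated marked fan has $V=\g/\h'$, $\Gamma=q(\ker\exp_G)$ and $\Delta=q(\Delta_0)$, and its marks are the images of the primitive generators of the rays of $\Delta_0$.

\begin{theo}[{\cite[Theorems 4.3 and 4.4]{Ishida}, see also \cite{IKP}}]\label{theo:Ishida}
Every marked fan arises in this way, up to isomorphism. Two complex manifolds with maximal torus actions are principally equivalent exactly when their marked fans are isomorphic.
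\end{theo}

For a marked fan $\Sigma$ put
\[
R(\Sigma):=\R[x_1,\dots,x_m]\Big/\Big\langle \prod_{i\in I}x_i\ \ (I\notin K),\quad \sum_{i=1}^m\langle u,\lambda_i\rangle x_i\ \ (u\in V^*)\Big\rangle .
\]

\begin{theo}[{\cite{IKP}, \cite[Theorem 5.1]{KP}}]\label{theo:IKP}
The basic cohomology algebra of a canonical foliation with marked fan $\Sigma$ is $R(\Sigma)$, with $\deg x_i=2$. Its basic Dolbeault cohomology algebra is $R(\Sigma)\otimes\C$, with $x_i$ of type $(1,1)$.
\end{theo}

We shall compare foliations with the following model, which is the atlas of a toric quasifold \cite{BP} (see also \cite{KLMV}) written as a pseudogroup. Let $\Sigma$ be a marked fan and $W=V\otimes\C$. For a facet $I$ of $K$, define
\[
\chi_I\colon W\to(\C^*)^I,\qquad \chi_I\Big(\sum_{i\in I}w_i\lambda_i\Big):=\big(e^{2\pi\ii w_i}\big)_{i\in I}.
\]
Let $T$ be the disjoint union of the spaces $\C^I$ over all facets, and let $T^\circ\subset T$ be the union of the $(\C^*)^I$. For $w\in W$, let $X_w$ be the vector field on $T$ whose flow on $\C^I$ is multiplication by $\chi_I(tw)$. Since the marks lie in $\Gamma$, the formula $p(\chi_I(w)):=w+\Gamma$ defines a map $p\colon T^\circ\to W/\Gamma$. We denote by $\PP(\Sigma)$ the pseudogroup of all biholomorphisms $g$ between open subsets of $T$ that preserve every $X_w$ and satisfy $p\circ g=p$ on $T^\circ$.

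\section{Structures around maximal leaves}\label{sec:local}
Let $W\subset\X(F)$ be an abelian subalgebra of complex dimension $n$. We write $X_w$ for $w\in W$ when we regard it as a field. A leaf is a \emph{vertex} of $W$ if $W$ vanishes on it and the linear parts of $W$ form a Cartan subalgebra.

A vertex is an isolated zero of $W$ in each local leaf space, and the isolated points of an analytic set do not accumulate. Since $M$ is compact, the vertices are compact and finite in number.

\begin{lemm}\label{lemm:W}
Every maximal leaf $L$ is a vertex of some $W$.
\end{lemm}
\begin{proof}
Let $\X_L\subset\X(F)$ consist of the fields vanishing on $L$, regarded as germs on a transversal. By (M1), some $E\in\X_L$ has the identity as its linear part. Poincar\'e's linearization theorem gives coordinates in which $E=\sum z_i\partial/\partial z_i$. After a linear change, the Cartan subalgebra in (M1) is the diagonal one. The operator $\ad E$ multiplies the homogeneous component of degree $d$ of a field by $d-1$. As $\dim\X_L<\infty$, only finitely many degrees occur in $\X_L$, and some polynomial in $\ad E$ sends each element to its linear part. Hence the fields $z_i\partial/\partial z_i$ are germs of elements of $\X(F)$. These elements commute because their germs do, and we let $W$ be their span.
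\end{proof}

For the rest of this section we fix $W$ and assume that it has a vertex. Choose a splitting $\nu\to TM$, and let $\varphi_w$ be the time-one flow of the lift of $X_w$. This diffeomorphism of $M$ preserves $F$, the transverse complex structure and each element of $W$. For a leaf $\ell$ we put $w\cdot\ell:=\varphi_w(\ell)$.

\begin{lemm}\label{lemm:action}
The following hold.
\begin{enumerate}
\item This is an action of the additive group $W$ on the set of leaves.
\item If $z(t)$, $0\leq t\leq1$, is an integral curve of $X_w$ on a transversal and $z(0)$ lies on $\ell$, then $z(1)$ lies on $w\cdot\ell$.
\item Let $(F',W')$ be a second such pair. If a topological equivalence of the holonomy pseudogroups conjugates the local flow of $w\in W$ to that of $w'\in W'$, then the induced bijection $\beta$ of leaves satisfies $\beta(w\cdot\ell)=w'\cdot\beta(\ell)$.
\end{enumerate}
\end{lemm}
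\begin{proof}
The velocity of the path $t\mapsto\varphi_{-t(w_1+w_2)}\varphi_{tw_1}\varphi_{tw_2}(x)$ projects to $-X_{w_1+w_2}+X_{w_1}+X_{w_2}=0$ in $\nu$. So the path stays in a leaf, which gives (1). The same argument for $t\mapsto\varphi_{(1-t)w}(z(t))$ gives (2). By (1) and (2), the map $t\mapsto(-tw')\cdot\beta((tw)\cdot\ell)$ is locally constant, which gives (3).
\end{proof}

\begin{lemm}\label{lemm:open}
Let $N\subset M$ be a connected saturated submanifold that meets transversals in complex submanifolds, and suppose that $W$ is tangent to $N$. Let $N^\circ\subset N$ be the set where $W$ spans $TN/TF$. If $N^\circ\neq\emptyset$, then $N^\circ$ is dense in $N$ and its leaves belong to one $W$-orbit.
\end{lemm}
\begin{proof}
Locally, $N\setminus N^\circ$ is the product of a plaque and an analytic set. This set is nowhere dense, by the identity theorem and the connectedness of $N$. Hence $N^\circ$ is dense and connected. By Lemma \ref{lemm:action} (2), each orbit meets $N^\circ$ in an open set.
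\end{proof}

The set $M^\circ$ is invariant, and it is nonempty because $W$ has a vertex. So its leaves form one orbit. We denote their common stabilizer by $\Gamma\subset W$.

\begin{prop}\label{prop:chart}
Let $L$ be a vertex. There are a basis $\lambda_1,\dots,\lambda_n$ of $W$ and a transversal $j\colon\C^n\to M$, carrying the standard complex structure, such that $j(0)\in L$ and $X_{\lambda_i}=2\pi\ii\,z_i\partial/\partial z_i$ on $\C^n$. The holonomy group $A$ of $L$ at $0$ consists of diagonal linear maps. If $\chi(\sum w_i\lambda_i):=(e^{2\pi\ii w_i})_i$, then $\chi^{-1}(A)\subset\Gamma$.
\end{prop}
\begin{proof}
Let $E\in W$ have the identity as its linear part, and linearize it on a small embedded transversal ball. A germ of a holomorphic field or of a biholomorphism that commutes with $\sum z_i\partial/\partial z_i$ is linear. So after a linear change $W$ is the algebra of diagonal fields, and the holonomy group, which commutes with $W$, is diagonal. This defines the $\lambda_i$, and it defines $j$ near $0$.

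Choose a vector field on $M$ that lifts $E$ and coincides with $\sum z_i\partial/\partial z_i$ along a smaller transversal ball. Its flow $\psi_t$ preserves $F$, the transverse complex structure and each element of $W$. Hence $j(z):=\psi_t(j(e^{-t}z))$, for $t$ large, extends $j$ to the required transversal, and
\begin{equation}\label{eq:scaling}
\psi_t(j(z))=j(e^tz)\qquad(t\in\R,\ z\in\C^n).
\end{equation}
Write $\ell(z)$ for the leaf through $j(z)$. Lemma \ref{lemm:action} (2) gives
\begin{equation}\label{eq:action}
\ell(\chi(w)z)=w\cdot\ell(z).
\end{equation}
If $\chi(w)\in A$, then $\ell(\chi(w)z)=\ell(z)$ for small $z\in(\C^*)^n$, so $w\in\Gamma$.
\end{proof}

For any leaf $\ell$, let $S(\ell)$ be the set of $w\in W$ that vanish on $\ell$ and whose linear part is $2\pi\ii$ times a projection of rank one. In the chart above,
\begin{equation}\label{eq:S}
S(\ell(z))=\{\lambda_i\mid z_i=0\}.
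\end{equation}
In particular $S(L)=\{\lambda_1,\dots,\lambda_n\}$, and we call these vectors the \emph{marks} of $L$. Let $U$ be the open set formed by the leaves $\ell(z)$, $z\in\C^n$. It contains $M^\circ$ by \eqref{eq:action}, and $L$ is the only leaf in $U$ on which $W$ vanishes.

\begin{prop}\label{prop:proper}
Suppose that the vertex $L$ is a maximal leaf.
\begin{enumerate}
\item The holonomy pseudogroup on $\C^n$ is generated by $A$.
\item The group $\Gamma$ equals $\chi^{-1}(A)$. It is finitely generated, and its real span is $\bigoplus\R\lambda_i$.
\item The map $\mu\colon U\to[0,\infty)^n$ with value $(|z_1|,\dots,|z_n|)$ on $\ell(z)$ is well defined, continuous and proper.
\end{enumerate}
\end{prop}
\begin{proof}
By (M2) we have $A\subset(S^1)^n$. The holonomy of a compact leaf determines the foliation near it \cite[Theorem 2.3.9]{CC}. Thus a neighborhood of $L$ is isomorphic to a neighborhood of the zero section in the flat $\C^n$-bundle over $L$ given by the holonomy, in such a way that $j$ corresponds to a fiber near $0$. As $A$ is unitary, the bundle $B$ of closed balls of a small radius $r$ is a compact union of leaves of the flat bundle. Its intersection with a leaf of $F$ is open and closed in that leaf, so $B$ is also saturated in $M$. Therefore (1) holds on the ball $\|z\|<r$. By \eqref{eq:scaling}, the holonomy pseudogroup on $\C^n$ is invariant under conjugation by the dilations $e^t$, and (1) follows.

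Now \eqref{eq:action} gives $\Gamma=\chi^{-1}(A)$. Since $L$ is compact, $A$ is finitely generated, and (2) follows. By (1), $\mu$ is well defined and continuous. The sets $\{\|\mu\|\leq e^tr\}=\psi_t(B)$ are compact, so $\mu$ is proper.
\end{proof}

\begin{coro}\label{coro:all}
A vertex is a maximal leaf if and only if $\Gamma$ lies in a real subspace of $W$ of dimension $n$. In particular, if one vertex is maximal, then all are.
\end{coro}
\begin{proof}
Necessity is Proposition \ref{prop:proper} (2). Conversely, we have $\lambda_i\in\chi^{-1}(A)\subset\Gamma$, so the subspace must be $\bigoplus\R\lambda_i$. Hence $A\subset\chi(\Gamma)\subset(S^1)^n$.
\end{proof}

\section{The fundamental theorems}\label{sec:fund}
\begin{defn}
A \emph{toric foliation} is a pair $(F,W)$, where $W\subset\X(F)$ is an $n$-dimensional abelian subalgebra having a vertex that is a maximal leaf. Two toric foliations $(F,W)$ and $(F',W')$ are \emph{equivalent} if some holomorphic transversal equivalence between $F$ and $F'$ carries $W$ onto $W'$.
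\end{defn}

\begin{theo}\label{theo:recognition}
A transversally holomorphic foliation on a compact connected manifold has a maximal leaf if and only if it is holomorphically transversally equivalent to the canonical foliation of a compact complex manifold with a maximal torus action.
\end{theo}

\begin{theo}\label{theo:classification}
The group $\Gamma$ and the marks of the vertices of a toric foliation $(F,W)$ define a marked fan $\Sigma(F,W)$. This assignment is a bijection from equivalence classes of toric foliations to isomorphism classes of marked fans. It extends the assignment of Subsection \ref{subsec:fans}.
\end{theo}

Fix a toric foliation $(F,W)$, and let $V$ be the real span of $\Gamma$. By Corollary \ref{coro:all}, Proposition \ref{prop:proper} applies to every vertex. In particular $W=V\otimes\C$, and the marks of each vertex form a basis of $V$.

\begin{prop}\label{prop:wall}
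Let $L$ be a vertex with marks $\lambda_1,\dots,\lambda_n$. Then there is a vertex $L'\neq L$ whose marks include $\lambda_2,\dots,\lambda_n$.
\end{prop}
\begin{proof}
Let $N$ be the connected component containing $L$ of the common zero set of $X_{\lambda_2},\dots,X_{\lambda_n}$; if $n=1$, then $N=M$. The set $N$ is compact and saturated. We first find a normal form along $N$.

Call $x\in N$ \emph{periodic} if the time-one flows of $X_{\lambda_2},\dots,X_{\lambda_n}$ on the local leaf space are the identity near $x$. For any $x\in N$, these maps are defined and holomorphic on a connected neighborhood of $x$, because the fields vanish at $x$. By the identity theorem, either all points of $N$ near $x$ are periodic or none is. The points of $L$ are periodic, hence so are all points of $N$.

At each $x\in N$ we thus have a germ of a holomorphic action of $(\R/\Z)^{n-1}$, which can be linearized by averaging a chart. In linear coordinates $N$ is the fixed subspace, and the weights are the same at all of its points. So the weights are constant on $N$, and they agree with those on $L$. Therefore there are transverse coordinates $(u,y_2,\dots,y_n)$ centered at $x$ in which $N=\{y=0\}$ and
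\begin{equation}\label{eq:normal}
\begin{split}
X_{\lambda_k}&=2\pi\ii\,y_k\frac{\partial}{\partial y_k}\quad(k\geq2),\\
X_{\lambda_1}&=a(u)\frac{\partial}{\partial u}+\sum_{k\geq2}b_k(u)\,y_k\frac{\partial}{\partial y_k}.
\end{split}
\end{equation}
The second formula holds because $X_{\lambda_1}$ commutes with the other fields.

Lemma \ref{lemm:open} now applies to $N$. Let $j$, $U$ and $\mu$ belong to $L$. The set $N^\circ$ contains the leaves $\ell(z_1,0,\dots,0)$ with $z_1\neq0$. These form a whole orbit by \eqref{eq:action}, so their union is $N^\circ$. Thus $N^\circ\subset U$, and on $N^\circ$ we have $\mu=(\mu_1,0,\dots,0)$ with $\mu_1$ positive and unbounded. Since $N$ is compact, it is not contained in $U$.

Take the coordinates \eqref{eq:normal} centered at a point $x'\in N\setminus U$. Then $a(0)=0$. As $N^\circ$ is dense, $a$ has no other zero in a small disk. Consider $f:=\log\mu_1$ on the punctured disk. Near each of its points, holonomy expresses the coordinate $z_1$ as a holomorphic function $h(u)$ with $ah'=2\pi\ii\,h$. Hence $f=\log|h|$ is harmonic and
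\[
2\,\frac{\partial f}{\partial u}=\frac{2\pi\ii}{a(u)}.
\]
Since $\mu$ is proper and $x'\notin U$, we have $f\to+\infty$ as $u\to0$. By B\^ocher's theorem on positive harmonic functions, $f+c\log|u|$ extends harmonically to $u=0$ for some $c>0$. So $1/a$ has a simple pole, that is, $a'(0)\neq0$.

By \eqref{eq:normal}, $W$ vanishes at $x'$ and its linear parts fill the diagonal algebra. The leaf $L'$ through $x'$ is therefore a vertex, and $\lambda_2,\dots,\lambda_n\in S(L')$.
\end{proof}

Let $\sigma_L\subset V$ be the cone spanned by the marks of a vertex $L$. In the next lemma, primes indicate the objects that belong to $L'$.

\begin{lemm}\label{lemm:limit}
Let $L,L'$ be vertices and let $v\in\sigma_L\cap\sigma_{L'}$. Let $S$ and $S'$ be the sets of marks of $L$ and of $L'$ that occur in $v$ with positive coefficient. Then $S=S'$, and every leaf $\ell\subset U$ with $S(\ell)=S$ lies in $U'$.
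\end{lemm}
\begin{proof}
Take any $z$ with $S(\ell(z))=S$, and obtain $z^0\in(\C^*)^n$ by replacing its zero coordinates by $1$. The points $x_t:=j(\chi(\ii\,tv)z^0)$ tend to $j(z)$ as $t\to+\infty$. They lie in $M^\circ\subset U'$, and by \eqref{eq:action} for $L$ and $L'$ we have, coordinatewise,
\[
\mu'(x_t)=|\chi'(\ii\,tv)|\,\mu'(x_0).
\]
This converges to a vector whose zero coordinates correspond to $S'$. Since $\mu'$ is proper, $j(z)\in U'$. By continuity of $\mu'$ and \eqref{eq:S} for $L'$, we get $S(\ell(z))=S'$.
\end{proof}

By Lemma \ref{lemm:limit}, $\sigma_L\cap\sigma_{L'}$ is spanned by the common marks of $L$ and $L'$. So the cones $\sigma_L$ and their faces form a finite simplicial fan $\Delta$, and each ray carries exactly one mark. If $\sigma_L=\sigma_{L'}$, the lemma gives $L\subset U'$, so $L=L'$. Proposition \ref{prop:wall} then shows that every $(n-1)$-dimensional cone lies in two $n$-dimensional cones. The boundary of the support of $\Delta$ is thus contained in cones of codimension at least two. These do not disconnect $V$, so $\Delta$ is complete. We obtain a marked fan $\Sigma=\Sigma(F,W):=(V,\Gamma,\Delta,\lambda)$.

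From now on we index the vertices by the facets $I$ of $K$ and write $j_I$, $U_I$, $\mu_I$. Fix a leaf $\ell_0\subset M^\circ$. After composing $j_I$ with a diagonal map, we may assume that $j_I(1,\dots,1)\in\ell_0$. Then
\begin{equation}\label{eq:base}
j_I(\chi_I(w))\in w\cdot\ell_0\qquad(w\in W).
\end{equation}

\begin{prop}\label{prop:model}
The maps $j_I$ make $T=\bigsqcup_I\C^I$ a complete transversal of $F$, and its holonomy pseudogroup is $\PP(\Sigma)$.
\end{prop}
\begin{proof}
For $w\in W$, the imaginary part of $w$ lies in the cone of some facet $I$, and then $w\cdot\ell_0\subset\mu_I^{-1}([0,1]^I)$. So the dense set $M^\circ$ lies in the union of the finitely many compact sets $\mu_I^{-1}([0,1]^I)$. This union is therefore $M$, and $T$ is complete.

By \eqref{eq:base}, two points of $T^\circ$ lie on the same leaf exactly when they have the same image under $p$. Hence holonomy transformations belong to $\PP(\Sigma)$. Conversely, let $g\in\PP(\Sigma)$ send $z\in\C^I$ into $\C^J$. Since $g$ preserves $W$, \eqref{eq:S} shows that $\{i\mid z_i=0\}\subset I\cap J$. By Lemma \ref{lemm:limit}, some holonomy transformation $h$, defined on a small ball around $z$, also sends $z$ into $\C^J$. Choose a point of $(\C^*)^J$ in the domain of $gh^{-1}$. There $gh^{-1}$ takes the same value as an element $c\in\chi_J(\Gamma)$. Both maps preserve the fields $X_w$, which span the tangent space, so they agree near that point. They then agree on the whole connected domain. Thus $g=ch$ near $z$, and this is a holonomy transformation by Proposition \ref{prop:proper}.
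\end{proof}

\begin{lemm}\label{lemm:canonical}
Let $F$ be the canonical foliation on $X(\Delta_0)/\exp(\h)$, and let $W=(\g/\h')\otimes\C$. Then $(F,W)$ is a toric foliation, and $\Sigma(F,W)$ is the marked fan of Subsection \ref{subsec:fans}.
\end{lemm}
\begin{proof}
We have $\h\subset\h'\otimes\C$ and $\h\cap\h'=0$, so $\h\oplus\h'=\h'\otimes\C$ by counting dimensions. Thus $F$ lifts to the foliation of $X(\Delta_0)$ by the orbits of $\exp(\h'\otimes\C)$, and the action of the algebraic torus gives a map $W\to\X(F)$. The affine chart of a maximal cone of $\Delta_0$ has the form $\C^n\times(\C^*)^k$. Since $\h'$ is complementary to the span of this cone, $\C^n\times\{1\}$ is a transversal. On it the images of the primitive generators act as $2\pi\ii\,z_i\partial/\partial z_i$. So $W\to\X(F)$ is injective, and the origin lies on a vertex with the expected marks.

The stabilizer of a leaf in the open orbit is $q(\ker\exp_G)\subset\g/\h'$. By Corollary \ref{coro:all}, the vertices are maximal. The fan of $(F,W)$ contains the complete fan $q(\Delta_0)$, so the two are equal.
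\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:classification}]
An equivalence of toric foliations gives a complex linear isomorphism $W\to W'$. It matches the vertices and their marks, and it maps $\Gamma$ onto $\Gamma'$ by Lemma \ref{lemm:action} (3). So the marked fans are isomorphic. Conversely, an isomorphism of marked fans identifies the models $\PP(\Sigma)$ together with their fields $X_w$. By Proposition \ref{prop:model} and Lemma \ref{lemm:Morita}, the toric foliations are equivalent. Surjectivity and the last assertion follow from Theorem \ref{theo:Ishida} and Lemma \ref{lemm:canonical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:recognition}]
If $F$ has a maximal leaf, Lemma \ref{lemm:W} gives a toric foliation $(F,W)$. By Theorems \ref{theo:Ishida} and \ref{theo:classification}, it is equivalent to a canonical foliation. Conversely, canonical foliations have maximal leaves by Lemma \ref{lemm:canonical}, and (M1) and (M2) are invariant under holomorphic equivalence of holonomy pseudogroups.
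\end{proof}

\begin{coro}\label{coro:DJ}
Suppose that $F$ has a maximal leaf. Choose $W$ as in Lemma \ref{lemm:W} and put $\Sigma=\Sigma(F,W)$. Then $F$ is Riemannian, $H^*_B(M)\cong R(\Sigma)$, and
\[
H^{r,s}_B(M)\cong\begin{cases}H^{2r}_B(M)\otimes\C&\text{if }r=s,\\ 0&\text{if }r\neq s.\end{cases}
\]
This applies to every transversally holomorphic Killing foliation of complex codimension $n$ on $M$ that has a closed leaf and an $n$-dimensional structural algebra.
\end{coro}
\begin{proof}
Transverse metrics and basic forms are holonomy invariant tensors on a complete transversal, so the equivalence with a canonical foliation transports them. Canonical foliations are Riemannian, because their leaves are the orbits of a subgroup of a compact torus. Now apply Theorem \ref{theo:IKP}. The last sentence follows from Example \ref{exam:Killing}.
\end{proof}

\section{Smooth and topological equivalence}\label{sec:top}
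Let $\Sigma$ be a marked fan, and let $\epsilon_1,\dots,\epsilon_m\in\{\pm1\}$. Let $K_+$ and $K_-$ be the full subcomplexes of $K$ on the indices with $\epsilon_i=1$ and with $\epsilon_i=-1$; either set of indices may be empty. If $K=K_+*K_-$, then by Lemma \ref{lemm:signs} below the vectors $\epsilon_i\lambda_i$ are the marks of a marked fan with the same $V$, $\Gamma$ and $K$. We call it a \emph{reversal} of $\Sigma$.

\begin{theo}\label{theo:topological}
Let $(F,W)$ and $(F',W')$ be toric foliations with marked fans $\Sigma=(V,\Gamma,\Delta,\lambda)$ and $\Sigma'$. If $\Gamma$ is dense in $V$, the following are equivalent.
\begin{enumerate}
\item The holonomy pseudogroups of $F$ and $F'$ are topologically equivalent.
\item $F$ and $F'$ are transversally equivalent.
\item $\Sigma'$ is isomorphic to a reversal of $\Sigma$.
\end{enumerate}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ hold for every $\Gamma$.
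\end{theo}

\begin{theo}\label{theo:sharp}
Let $\dim V\geq2$, and let $\Gamma$ be a finitely generated subgroup that spans $V$ and is not dense. Then there are two marked fans with group $\Gamma$ whose canonical foliations satisfy \textup{(2)} but not \textup{(3)}.
\end{theo}

If $K$ is not a nontrivial join, the only reversals of $\Sigma$ are $\Sigma$ and its image under $-\mathrm{id}_V$. Together with Theorem \ref{theo:Ishida}, this gives the following.

\begin{coro}
Consider two compact connected complex manifolds with maximal torus actions. Suppose that for one of them $\exp(\h')$ is dense in $G$ and $K$ is not a nontrivial join. Then they are principally equivalent if and only if their canonical foliations are transversally equivalent, and if and only if the holonomy pseudogroups are topologically equivalent.
\end{coro}

\subsection{Reversals}
In equivariant topology, characteristic vectors are determined only up to sign \cite{DJ}. The next lemma identifies the sign changes that preserve the property of being a fan.

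\begin{lemm}\label{lemm:signs}
The vectors $\epsilon_i\lambda_i$ define a complete simplicial fan with complex $K$ if and only if $K=K_+*K_-$.
\end{lemm}
\begin{proof}
Suppose that $K=K_+*K_-$, and let $C_\pm$ be the union of the cones of $\Delta$ that belong to $K_\pm$. Addition is a bijection $C_+\times C_-\to V$. If $a-b=a'-b'$ with $a,a'\in C_+$ and $b,b'\in C_-$, then $a+b'=a'+b$, so $a=a'$ and $b=b'$. Hence the new cones form a simplicial fan with complex $K$. It is complete, since each $(n-1)$-dimensional cone lies in two $n$-dimensional ones.

Conversely, suppose that both systems of vectors define complete fans. If $S\cup\{i\}$ and $S\cup\{i'\}$ are adjacent facets, then in both fans the vectors with indices $i,i'$ lie on opposite sides of the hyperplane spanned by $S$. So $\epsilon_i=\epsilon_{i'}$. Any two facets are joined by a chain of adjacent ones, so all facets have the same number of positive indices.

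Let $S\cup\{i,k\}$ be a facet with $|S|=n-2$, $\epsilon_i=1$ and $\epsilon_k=-1$. The link of $S$ is a cycle, along which the signs alternate by what we just proved. Let $2d$ be its length. Project along the span of $S$ to a Euclidean plane. The angles $\theta_1,\dots,\theta_{2d}$ between consecutive marks add up to $2\pi$. In the second fan these angles become $\pi-\theta_s$, and they also add up to $2\pi$. Hence $d=2$. In other words,
\begin{itemize}
\item[$(*)$] if $S\cup\{i,k\}$, $S\cup\{i',k\}$ and $S\cup\{i,k'\}$ are facets, with $|S|=n-2$, $i,i'$ positive and $k,k'$ negative, then so is $S\cup\{i',k'\}$.
\end{itemize}

Write facets as $I\cup J$, with $I$ positive and $J$ negative, and let $I\cup J$ and $I'\cup J$ be adjacent. The link $\lk I$ has only negative vertices. It is the complex of a complete fan, so each of its facets is joined to $J$ by a chain of adjacent ones. Applying $(*)$ along such chains gives $\lk I\subset\lk I'$, and by symmetry the two links are equal. Thus the positive parts of all facets have the same link, which means that $K=K_+*K_-$.
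\end{proof}

\begin{exam}
For $a=\pm1/2$, consider the fan in $\R^2$ with marks $(1,0)$, $(0,1)$, $(-1,a)$, $(a,-1)$. Reversing $\lambda_2,\lambda_4$ and reflecting in the first axis replaces $a$ by $-a$. The determinants of consecutive marks are $1,1,3/4,1$. So an isomorphism between the two would either fix all indices, or exchange $1$ with $2$ and $3$ with $4$. Both are excluded by the relations $\lambda_1+\lambda_3=a\lambda_2$ and $\lambda_2+\lambda_4=a\lambda_1$. Hence principal equivalence is strictly stronger than transversal equivalence, even for dense $\Gamma$.
\end{exam}

\subsection{From equivalences to reversals}
The middle step of the next proof adapts the familiar argument for irrational tori \cite{DI}.

\begin{prop}\label{prop:rigid}
If $\Gamma$ is dense and $\PP(\Sigma)$ is topologically equivalent to $\PP(\Sigma')$, then $\Sigma'$ is isomorphic to a reversal of $\Sigma$.
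\end{prop}
\begin{proof}
Every marked fan comes from a toric foliation, so we may apply the results of Sections \ref{sec:local} and \ref{sec:fund} to the models. Let $\mathcal E$ be the set of elements of the equivalence that map a connected open subset of $T$ into $T'$. Invariance of domain gives $\dim V'=n$.

The orbit of $z\in\C^I$ meets $\C^I$ in $\chi_I(\Gamma)z$. The closure of this set is $(S^1)^Iz$, whose dimension is the number of nonzero coordinates of $z$. In a chart $\C^J$ of $T'$, the orbit closures are the orbits of the closure of $\chi'_J(\Gamma')$. Elements of $\mathcal E$ locally preserve orbit closures, so some of the latter have dimension $n$. Hence $\Gamma'$ is dense too, and the elements of $\mathcal E$ preserve the number of nonzero coordinates.

Near a point of $T^\circ$, write $\phi\in\mathcal E$ as $\phi\circ\chi_I=\chi'_J\circ f$, where $f$ is a continuous map from an open ball $B\subset W$ to $W'$. For $\gamma\in\Gamma$, the difference $f(w+\gamma)-f(w)$ takes values in the countable group $\Gamma'$. So it is constant on the convex set $B\cap(B-\gamma)$. By density, for all small $v\in V$ the difference
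\[
\alpha(v):=f(w+v)-f(w)
\]
is independent of $w$ and lies in $V'$. It is continuous and additive near $0$, so it extends to a linear map $\alpha\colon V\to V'$. Near the chosen point, $\phi$ conjugates the flow of $X_v$ to that of $X_{\alpha(v)}$, and this property determines $\alpha$.

Two elements of $\mathcal E$ defined at the same point differ there by an element of $\PP(\Sigma')$, and both models preserve their fields. So $\alpha$ depends only on the point of $T^\circ$, in a locally constant and $\PP(\Sigma)$-invariant way. Each $(\C^*)^I$ is connected and meets every orbit in $T^\circ$, so $\alpha$ is the same everywhere. By symmetry it is invertible. Since $T^\circ$ is dense, the elements of $\mathcal E$ conjugate the local flows at all points of $T$. Lemma \ref{lemm:action} (3) now gives $\alpha(\Gamma)=\Gamma'$.

Let $D_i\subset T$ be the set of points at which $z_i$ and no other coordinate vanishes. It is invariant by \eqref{eq:S}. For $I\ni i$, the set $D_i\cap\C^I$ is connected, and it meets every orbit in $D_i$ by Lemma \ref{lemm:limit}. So the $D_i$ are the minimal nonempty invariant open and closed subsets of $\bigcup D_i$. After renumbering, the equivalence therefore matches $D_i$ with $D'_i$. A set $S$ belongs to $K$ exactly when the closures of the $D_i$, $i\in S$, have a common point. Hence $K=K'$.

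Finally, let $z\in D_i$. The group $\Z\lambda_i$ consists of those $v\in V$ for which the flow of $X_v$ fixes $z$ and its time-one map is the identity near $z$. This condition is invariant under local conjugacy, so $\alpha(\lambda_i)=\pm\lambda'_i$. Lemma \ref{lemm:signs} completes the proof.
\end{proof}

\subsection{From reversals to equivalences}
We attach to $\Sigma$ a manifold with corners $Q(\Sigma)$ with interior $V$. For each facet $I$, take the chart $[0,\infty)^I$ and identify its interior with $V$ by
\[
\sum_{i\in I}v_i\lambda_i\longmapsto (x_i)_{i\in I}=(e^{-4\pi v_i})_{i\in I}.
\]
If $\lambda_i=\sum_{k\in J}c_{ik}\lambda_k$, the change of coordinates from $I$ to $J$ is $x'_k=\prod_ix_i^{c_{ik}}$. Since $c_{ik}=\delta_{ik}$ for $i\in I\cap J$, it extends to a diffeomorphism between the open sets where only coordinates indexed by $I\cap J$ may vanish. We glue the charts along these sets.

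Let $(F,W)$ be a toric foliation on $M$ with marked fan $\Sigma$. By Lemma \ref{lemm:limit}, \eqref{eq:S} and \eqref{eq:base}, the coordinatewise squares of the maps $\mu_I$ patch to a surjection $M\to Q(\Sigma)$ that is proper over each chart. Hence $Q(\Sigma)$ is compact and Hausdorff. Its faces are indexed by the simplices $S\in K$, and the face indexed by $S$ is the manifold with corners of the quotient marked fan in $V/\langle\lambda_i\mid i\in S\rangle$.

We use the following theorem of Davis \cite[Theorem 4.2]{Davis}; see also Wiemeler \cite{Wiemeler}. \emph{Let two compact nice smooth manifolds with corners be contractible, with all faces contractible, and have the same nerve. Suppose that corresponding $4$-dimensional faces, with corners rounded, are diffeomorphic relative to their boundaries. Then the two manifolds with corners are diffeomorphic.} Here \emph{nice} means that each face of codimension two lies in two facets, and the nerve is that of the family of facets. The diffeomorphism is built face by face, and it takes each face to the corresponding one. The hypothesis on $4$-dimensional faces holds if they are standard disks, since every diffeomorphism of $S^3$ extends to the disk \cite{Cerf}.

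\begin{lemm}\label{lemm:Q}
If $\Sigma$ and $\Sigma'$ have the same complex $K$, there is a diffeomorphism $Q(\Sigma)\to Q(\Sigma')$ that preserves the indexing of the faces.
\end{lemm}
\begin{proof}
Both spaces are nice and have nerve $K$. Their faces are spaces of the same kind, so it suffices to show that $Q(\Sigma)$ with rounded corners is a standard disk.

On overlaps of charts, the functions $\prod_{i\in I}x_i$ differ by positive smooth factors. A partition of unity therefore gives a function $b$ on $Q(\Sigma)$ that is, in each chart, $\prod x_i$ times a positive smooth function. Near the boundary, $b$ increases along any vector field that points strictly inwards. So for small $\delta>0$, the set $\{b\geq\delta\}\subset V$ is $Q(\Sigma)$ with rounded corners.

On the cone of $I$ we have $-\log b=4\pi\sum v_i+h(x)$, with $h$ smooth on $[0,1]^I$. The derivative of this function along the radial vector field of $V$ is
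\[
4\pi\sum_{i\in I}v_i-4\pi\sum_{i\in I}v_ie^{-4\pi v_i}\frac{\partial h}{\partial x_i}(x).
\]
The second sum is bounded, so the derivative is positive outside a ball in $V$. Thus, for small $\delta$, the set $\{b\geq\delta\}$ is a compact star-shaped domain whose boundary is transverse to the rays from $0$. Such a domain is a standard disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:topological}]
Lemma \ref{lemm:Morita} gives $(2)\Rightarrow(1)$, and Propositions \ref{prop:model} and \ref{prop:rigid} give $(1)\Rightarrow(3)$.

For $(3)\Rightarrow(2)$, let $\Gamma$ be arbitrary and let $\Sigma'$ be the reversal with marks $\epsilon_i\lambda_i$. Take $\psi\colon Q(\Sigma)\to Q(\Sigma')$ as in Lemma \ref{lemm:Q}. It restricts to a diffeomorphism of $V$. Define a diffeomorphism of $W=V\otimes\C$ by
\[
\Psi(u+\ii\,v):=u+\ii\,\psi(v)\qquad(u,v\in V).
\]
It commutes with translations by $\Gamma$. The chart $[0,\infty)^I$ is the complement of the facets of $Q(\Sigma)$ not indexed by $I$. So $\psi$ maps it onto the corresponding chart, with components $x_ig_i(x)$, where the $g_i$ are smooth and positive. Define $\Psi_I\colon\C^I\to\C^I$ by
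\[
\Psi_I(z)_i:=\sqrt{g_i\big((|z_k|^2)_{k\in I}\big)}\cdot\begin{cases}z_i&\text{if }\epsilon_i=1,\\ \overline{z_i}&\text{if }\epsilon_i=-1.\end{cases}
\]
Comparing moduli and arguments, we find $\Psi_I\circ\chi_I=\chi'_I\circ\Psi$. The same construction for $\psi^{-1}$ gives a smooth inverse. So the $\Psi_I$ form a diffeomorphism $T\to T'$.

Let $g'$ be the conjugate of an element of $\PP(\Sigma)$ by this diffeomorphism. Then $p'\circ g'=p'$ at the points with nonzero coordinates. There $g'$ is locally a translation by an element of $\Gamma$ in logarithmic coordinates, because $\Gamma$ is countable. So $g'$ is holomorphic and preserves the fields $X_w$ on a dense open set, and by continuity everywhere. Thus $g'\in\PP(\Sigma')$. By symmetry the two models are smoothly conjugate, and (2) follows from Proposition \ref{prop:model} and Lemma \ref{lemm:Morita}.
\end{proof}

\subsection{Groups that are not dense}
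\begin{proof}[Proof of Theorem \ref{theo:sharp}]
The closure of $\Gamma$ is the direct sum of a proper subspace of $V$ and a lattice in a complement. So there is $u\in V^*$ with $u(\Gamma)=\Z$. Choose $c\in\Gamma$ with $u(c)=1$. Then $\Gamma=(\Gamma\cap\ker u)\oplus\Z c$, and we can choose a basis $b_1,\dots,b_{n-1}$ of $\ker u$ inside $\Gamma$. Let $\Lambda$ be the lattice generated by $b_1,\dots,b_{n-1},c$. The group $\Gamma/\Lambda$ lies in the subtorus $G_0\subset V/\Lambda$ with Lie algebra $\ker u$.

In the plane spanned by $b_1$ and $c$, consider the two complete nonsingular fans with primitive generators
\[
\pm c,\quad \pm(b_1-c)\qquad\text{and}\qquad \pm c,\quad \pm b_1-c.
\]
The first defines $\C P^1\times\C P^1$, on which the circle generated by $b_1=c+(b_1-c)$ acts diagonally. The second defines the Hirzebruch surface $\mathbb P(T\C P^1\oplus\C)$, with $c$ corresponding to the zero section. There the same circle acts by the natural lift of the rotation of $\C P^1$. By fiberwise stereographic projection, the second surface is the unit sphere bundle of $TS^2\oplus\R$. As an $SO(3)$-bundle, $TS^2\oplus\R$ is $S^2\times\R^3$. So the two surfaces are diffeomorphic, equivariantly for this circle.

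Multiply both fans by the fans with generators $\pm b_2,\dots,\pm b_{n-1}$. We obtain toric manifolds $Y$ and $Y'$ that are $G_0$-equivariantly diffeomorphic. Let $\Sigma$ and $\Sigma'$ be their fans, marked by the above generators and equipped with the group $\Gamma$. The spaces $\C^I$ of the model are the affine charts of $Y$. Read in $Y$, an element of $\PP(\Sigma)$ with connected domain agrees with an element of $\Gamma/\Lambda$ on an open set, hence everywhere. So $\PP(\Sigma)$ is equivalent to the pseudogroup generated by $\Gamma/\Lambda$ on $Y$, and likewise for $\Sigma'$ and $Y'$. Since $\Gamma/\Lambda\subset G_0$, the two models are smoothly equivalent. By Proposition \ref{prop:model} and Lemma \ref{lemm:Morita}, canonical foliations with these marked fans are transversally equivalent.

The marks of $\Sigma$ span $n$ distinct lines, and those of $\Sigma'$ span $n+1$. This number is invariant under isomorphisms and reversals, so (3) fails.
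\end{proof}

\end{document}
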